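\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\bl}{\bar\lambda_N}
\newcommand{\hx}{\widehat{\xi}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{The bulk Lyapunov spectrum of globally coupled maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

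\begin{document}
\maketitle

\begin{abstract}
We prove that the bulk Lyapunov exponents of $N$ globally coupled noisy maps, and of the associated random multiplier model, are spread over a window of width $N^{-1/2}$, as observed numerically by Takeuchi, Chat\'e, Ginelli, Politi and Torcini. We also find their limiting profile in closed form. Up to one scale factor, it is the same for all the maps, noise levels and coupling strengths covered by our hypotheses. The proof reduces sums of Lyapunov exponents to an optimal switching problem, which we solve using the truncated variation of Brownian motion. \\

\noindent
\emph{AMS 2020 Mathematics Subject Classification: 37H15, 60B20, 37L60} \\

\noindent
\emph{Keywords: Lyapunov exponents, globally coupled maps, random matrix products, truncated variation}
\end{abstract}

\section{Introduction}

\subsection{Model and main result.}
Suppose $N$ copies of a map $f:\R\to\R$ interact through their average and are perturbed by noise, so that
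\begin{equation}\label{eq:gcm}
x_{t+1,i}=(1-\e)f(x_{t,i})+\frac{\e}{N}\sum_{j=1}^N f(x_{t,j})+s\,\zeta_{t+1,i},\qquad 1\le i\le N,
\end{equation}
where $s>0$ and the $\zeta_{t,i}$ are iid standard Gaussians. These are Kaneko's \emph{globally coupled maps} \cite{Kan}, in the noisy form studied in \cite{SCK}. We run the chain in its stationary state. By Oseledets' theorem \cite{Ose}, the singular values of the Jacobian $\partial x_T/\partial x_0$ grow at nonrandom exponential rates $\lambda_1\ge\dots\ge\lambda_N$, the \emph{Lyapunov exponents} of the system.

A basic problem, going back to Ruelle \cite{Rue}, is to describe such a spectrum as the number of degrees of freedom grows. In \eqref{eq:gcm} each unit sees the others only through the mean field, which suggests that the exponents are close to the exponent $\lambda_*$ of one unit driven by that field. Takeuchi, Chat\'e, Ginelli, Politi and Torcini \cite{TCGPT} studied several globally coupled systems, together with a \emph{random multiplier model} in which the derivatives $f'(x_{t,i})$ are replaced by iid variables. They found bands of $O(\log N)$ exceptional exponents at the two ends of the spectrum. For the remaining exponents they observed numerically that
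\begin{equation}\label{eq:law}
\lambda_k\approx\lambda_*+\frac{\Lambda(k/N)}{\sqrt N}
\end{equation}
for some function $\Lambda$; see also the discussion in \cite{GTCPT}. The largest exponent was later reexamined by Velasco, L\'opez and Paz\'o \cite{VLP}. Recent mathematical work treats fluctuations over fixed time intervals \cite{Che} and exponents of observables in the mean-field limit \cite{AT}. We know of no derivation of \eqref{eq:law}, even a heuristic one, and of no prediction for $\Lambda$.

Our main result proves \eqref{eq:law} and identifies $\Lambda$. It is expressed through the probability density
\begin{equation}\label{eq:density}
p(z):=\frac{1}{z^3}\left(\arsinh z-\frac{z}{\sqrt{1+z^2}}\right),\qquad z\in\R.
\end{equation}
For $0<\alpha<1$, define $z(\alpha)$ by $\int_{z(\alpha)}^\infty p(u)\,du=\alpha$.

\begin{theorem}\label{thm:intro}
Let $f$ be nonconstant, periodic and real-analytic, let $s>0$, and let $\e\neq0$ be sufficiently small. Then the Lyapunov exponents of \eqref{eq:gcm} satisfy
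\[
\lambda_k=\lambda_*+\sigma\sqrt{\frac2N}\,\big(z(k/N)+o(1)\big)\qquad\text{as }N\to\infty,
\]
uniformly for $k/N$ in compact subsets of $(0,1)$. The constants $\lambda_*$ and $\sigma>0$ are given in Theorem \ref{thm:maps}.
\end{theorem}

Here $\sigma^2$ is the variance per unit time of the logarithmic expansion of one driven unit. The same law holds for the random multiplier model at every coupling strength $\e\notin\{0,1\}$, provided the multipliers have, for instance, a bounded density and a finite moment. With $\lambda_*$ replaced by its finite $N$ analogue, it also holds for \eqref{eq:gcm} at any such $\e$ for which the limiting mean field is ergodic, whether that field is constant, periodic or chaotic. If the units interact through $r$ mean fields in general position, the spectrum widens by a factor $\sqrt r$. All these statements follow from one theorem on products of random matrices, Theorem \ref{thm:main}.

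\subsection{Connection with optimal switching for Brownian motion.}
The sum $\lambda_1+\dots+\lambda_k$ is the growth rate of the $k\times k$ minors of the Jacobian. Each minor is a signed sum over the motions of $k$ particles on $N$ sites. A particle at site $i$ at time $t$ collects the factor $(1-\e)f'(x_{t,i})$. Since the coupling has rank one, \emph{at most one particle can move at each step}. A typical site is therefore entered about once in $N$ steps, and over that time its logarithmic expansion fluctuates by about $\sigma\sqrt N$. A well-chosen move gains an amount of this order, and this is the source of the square root in \eqref{eq:law}.

Two things are needed to turn this picture into a proof. First, the signed sum must not be much smaller than its largest term. We show that a term with a move at every step can be isolated by resampling only two multipliers per step, so that cancellations cost $O(\log N)$ per step. Second, we must find the best motion. After putting a price on moves and on occupancy, the sites decouple, and each one poses the problem of switching a Brownian motion with drift on and off at a fixed cost.

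Path expansions have long been used to study Daido's coupling sensitivity \cite{Dai} of the largest exponent, see \cite{LPR,CP}. The pricing step is the Lagrangian relaxation that Whittle \cite{Whi} introduced for restless bandits; see also \cite{WW}. The value of the one-site problem is the upward truncated variation, whose growth rate and relation to reflected Brownian motion are known from the work of {\L}ochowski and Mi{\l}o\'s \cite{LM,Mil}. Closely related formulas describe the random field Ising chain at strong coupling \cite{DH,CGG}.

\subsection{Beyond noisy maps?}
The profile \eqref{eq:density} depends neither on the signs of the multipliers nor on the size of $\e$. By contrast, the finite-size behavior of the largest exponent appears to be strongly model dependent \cite{VLP}.

We expect the same profile for noiseless chaotic maps and for two-valued multipliers, both of which occur in the simulations of \cite{TCGPT,VLP}. These cases are not covered here, because our bound on cancellations needs multipliers without atoms. Nor do we determine the individual exponents with $k/N\to0$ or $k/N\to1$.

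\section{Main Results}

Write $[N]=\{1,\dots,N\}$, and let $M_{I,O}$ be the submatrix of $M$ with rows $I$ and columns $O$. Constants $C$ never depend on $N$ or $T$.

\begin{definition}\label{def:regular}
The law of a real random variable $Z$ is \emph{regular} if, for some $\theta_0>0$,
\[
\E|Z|^{\theta_0}+\sup_{u\in\R}\E|Z-u|^{-\theta_0}<\infty .
\]
\end{definition}

A regular law has no atoms, and $\log|Z|$ has moments of all orders. Any law with a bounded density and a finite moment of positive order is regular.

\begin{definition}\label{def:coupling}
A sequence of real $N\times N$ matrices $M=M^{(N)}$ is a \emph{coupling of rank $r$}, where $r\ge1$ is fixed, if for large $N$ the matrix $M-\mathrm{Id}$ has rank $r$ and
\[
\|M\|\le N^C,\qquad |\det M|\ge N^{-C},\qquad |\det M_{I,O}|\ge N^{-C}
\]
for all disjoint $I,O\subset[N]$ of size $r$.
\end{definition}

For each $N$, let $(a_{t,i})_{t\in\Z,\,i\in[N]}$ be an array of nonzero real random variables which is stationary and ergodic in $t$ and exchangeable in $i$. Assume that $\xi_{t,i}:=\log|a_{t,i}|$ is integrable, and set
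\[
\bl:=\E\xi_{1,1},\qquad \hx_{t,i}:=\xi_{t,i}-\frac1N\sum_{j=1}^N\xi_{t,j},\qquad W_i(n):=\sum_{t=1}^n\hx_{t,i}.
\]

\begin{definition}\label{def:adm}
The arrays are \emph{admissible with variance $\sigma^2>0$} if the following hold.
\begin{enumerate}[(i)]
\item For every $p\ge2$ there is $C_p$ with $\E|W_1(n)|^p\le C_p\,n^{p/2}$ for all $n$ and $N$.
\item The finite-dimensional distributions of $u\mapsto(\sigma\sqrt N)^{-1}\big(W_1(\lfloor Nu\rfloor),W_2(\lfloor Nu\rfloor)\big)$ converge to those of two independent standard Brownian motions.
\item There is a regular law $\nu$, not depending on $N$, with the following property. Let $\mathcal P\subset[T]\times[N]$ contain at most $2r$ points at each time. Then the law of $(a_{t,i})_{t\in[T],i\in[N]}$ has a density $L$ with respect to some law $\Q$ such that $\E_\Q L^2\le C^T$, and under $\Q$ the variables indexed by $\mathcal P$ are iid with law $\nu$ and independent of the others.
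\end{enumerate}
\end{definition}

\begin{definition}\label{def:G}
For $v\in\R$ let
\[
\alpha(v):=\frac12-\frac{\sinh v\cosh v-v}{2\sinh^2v},\qquad\text{so that}\qquad \alpha'(v)=-\frac{v\coth v-1}{\sinh^2v}<0,
\]
with the values at $v=0$ defined by continuity. This is a bijection from $\R$ onto $(0,1)$. Define a continuous function $G$ on $[0,1]$ by
\[
G(\alpha(v)):=\frac{v}{\sinh v},\qquad G(0)=G(1)=0.
\]
\end{definition}

Differentiating gives $G'(\alpha(v))=\sinh v$ and $\alpha'(v)=-p(\sinh v)\cosh v$. Hence $p$ is indeed a probability density, and $G'(\alpha)=z(\alpha)$.

\begin{theorem}\label{thm:main}
Let $M$ be a coupling of rank $r$, let $(a_{t,i})$ be admissible with variance $\sigma^2$, and put $D_t=\diag(a_{t,1},\dots,a_{t,N})$. Let $\lambda_1\ge\dots\ge\lambda_N$ be the Lyapunov exponents of the product $(D_TM)\cdots(D_1M)$. Then, as $N\to\infty$,
\begin{equation}\label{eq:sums}
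\max_{0\le k\le N}\Big|\sum_{j=1}^k(\lambda_j-\bl)-\sigma\sqrt{2rN}\,G(k/N)\Big|=o(\sqrt N).
\end{equation}
Moreover, uniformly for $k/N$ in compact subsets of $(0,1)$,
\begin{equation}\label{eq:single}
\lambda_k=\bl+\sigma\sqrt{\frac{2r}{N}}\,\big(z(k/N)+o(1)\big).
\end{equation}
\end{theorem}

We now return to \eqref{eq:gcm}, with $\e\notin\{0,1\}$. The Jacobian of one step is $MD_t$, where
\begin{equation}\label{eq:jac}
M=\mathrm{Id}+\frac{\e}{(1-\e)N}\mathbf 1\mathbf 1^{\mathsf T},\qquad a_{t,i}=(1-\e)f'(x_{t,i}).
\end{equation}
This $M$ is a coupling of rank one. Products of the matrices $MD_t$ are conjugate to products of the $D_tM$, so they have the same exponents.

Put $\xi(x):=\log|(1-\e)f'(x)|$ and write $\mu(\psi)=\int\psi\,d\mu$. For a probability measure $\mu$ on $\R$, let $\T\mu$ be the law of $(1-\e)f(y)+\e\mu(f)+s\zeta$, where $y\sim\mu$ and $\zeta$ is an independent standard Gaussian. The \emph{unit driven by $\mu$} is the chain
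\begin{equation}\label{eq:driven}
y_{t+1}=(1-\e)f(y_t)+\e\,(\T^t\mu)(f)+s\zeta_{t+1}.
\end{equation}
If $y_0\sim\mu$ then $y_t\sim\T^t\mu$, and we write $\Var_\mu$ for the variance in this case. Finally, set
\[
K:=(|1-\e|+|\e|)\|f\|_\infty,\qquad q:=\P(s|\zeta|>K),\qquad \mu_t^N:=\frac1N\sum_{i=1}^N\delta_{x_{t,i}}.
\]

\begin{theorem}\label{thm:maps}
Let $f$ be $C^1$ with $f$ and $f'$ bounded, let $\e\notin\{0,1\}$, and suppose that the law of $f'(s\zeta)$ is regular. Then \eqref{eq:gcm} has a unique stationary law, and the following hold under this law.
\begin{enumerate}[(a)]
\item Suppose the law of $\mu_0^N$ converges weakly to a $\T$-invariant ergodic measure $\Pi$. Then the multipliers \eqref{eq:jac} are admissible with variance
\begin{equation}\label{eq:sigma}
\sigma^2=\lim_{n\to\infty}\frac1n\int\Var_\mu\Big(\sum_{t=1}^n\xi(y_t)\Big)\,\Pi(d\mu)>0.
\end{equation}
\item Suppose $|\e|\,\|f\|_\infty<sq$. Then $\T$ has a unique fixed point $\mu_*$, the hypothesis of (a) holds with $\Pi=\delta_{\mu_*}$, and
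\[
\bl=\lambda_*+O(1/N),\qquad\text{where }\lambda_*:=\mu_*(\xi).
\]
\end{enumerate}
\end{theorem}

Theorem \ref{thm:intro} follows from Theorems \ref{thm:main} and \ref{thm:maps}(b). Indeed, if $f$ is nonconstant, periodic and analytic, there is an $m$ such that at every point one of $f'',\dots,f^{(m+1)}$ is nonzero. The standard sublevel set estimate gives $\P(|f'(s\zeta)-u|\le\rho)\le C\rho^{1/m}$ uniformly in $u$, so the law of $f'(s\zeta)$ is regular. The inequality in (b) holds for small $|\e|$.

\begin{example}\label{ex:rm}
The random multiplier model of \cite{TCGPT} is the recursion
\[
v_{t,i}=b_{t,i}\Big((1-\e)v_{t-1,i}+\frac\e N\sum_{j=1}^N v_{t-1,j}\Big)
\]
with iid $b_{t,i}$. Suppose their law is regular, as is the case when $|b|$ is log-normal or log-uniform. Then $a_{t,i}=(1-\e)b_{t,i}$ is admissible: (i) and (ii) follow from Rosenthal's inequality and the central limit theorem, and in (iii) we may take $L=1$. So for every $\e\notin\{0,1\}$,
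\[
\lambda_k=\E\log|(1-\e)b|+\sqrt{\frac{2\Var(\log|b|)}{N}}\,\big(z(k/N)+o(1)\big).
\]
One may also place the units on a ring and take $M_{ij}=\delta_{ij}+N^{-1}J(2\pi(i-j)/N)$, where $J$ is a real trigonometric polynomial of degree $d$ whose $2d+1$ Fourier coefficients avoid $0$ and $-1$. The relevant minors factor into Vandermonde determinants in $N$th roots of unity, so $M$ is a coupling of rank $2d+1$.
\end{example}

\begin{example}\label{ex:entropy}
The sum of the positive exponents is $\max_k(\lambda_1+\dots+\lambda_k)$. Suppose the system is near the onset of chaos, in the sense that $\bl=\sigma\sqrt{2r/N}\,(z_0+o(1))$. Maximizing $G(\alpha)+z_0\alpha$ in \eqref{eq:sums} gives
\[
\sum_{j=1}^N\max(\lambda_j,0)=\sigma\sqrt{\frac{rN}{2}}\left(z_0+\sqrt{1+z_0^2}+\frac{\arsinh z_0}{z_0}+o(1)\right).
\]
In particular, units with exponent $\bl=0$ produce a total expansion rate asymptotic to $\sigma\sqrt{2rN}$ once they are coupled.
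\end{example}

\begin{remark}
As $\alpha\to0$ one has $z(\alpha)^2\sim\log(1/\alpha)/(4\alpha)$. A formal extrapolation of \eqref{eq:single} therefore reaches order one when $k$ is of order $\log N$. This is the size of the exceptional bands reported in \cite{TCGPT}.
\end{remark}

\section{Proofs}

Until the proof of Theorem \ref{thm:maps}, we work under the hypotheses of Theorem \ref{thm:main}, with $N$ large. Write $A^{(T)}=(D_TM)\cdots(D_1M)$ and $\Gamma_k=\lambda_1+\dots+\lambda_k$. By the subadditive ergodic theorem,
\[
\Gamma_k=\lim_{T\to\infty}\frac1T\,\E\log\|{\wedge^k}A^{(T)}\|.
\]

\begin{lemma}\label{lem:minors}
Let $S,S'\subset[N]$ have size $k$. Then $|\det M_{S',S}|\le N^C$. If $|S'\setminus S|>r$ this minor vanishes, and if $|S'\setminus S|=r$ then $|\det M_{S',S}|\ge N^{-C}$.
\end{lemma}

\begin{proof}
The matrix $M$ is the identity on a subspace of codimension $r$, so at most $r$ of its singular values exceed $1$. Thus $\|{\wedge^k}M\|\le\max(1,\|M\|)^r$.

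Put $I=S'\setminus S$ and $O=S\setminus S'$. The rows of $M_{S',S}$ indexed by $I$ are restrictions of rows of $M-\mathrm{Id}$, so they are dependent if $|I|>r$. If $|I|=r$, the rows of $M-\mathrm{Id}$ indexed by $I$ span its row space, because $M_{I,O}$ is invertible. By subtracting combinations of them, we can turn the rows of $M_{S',S}$ indexed by $S\cap S'$ into the corresponding rows of the identity. Hence $\det M_{S',S}=\pm\det M_{I,O}$.
\end{proof}

\begin{lemma}\label{lem:cancel}
For every regular law $\nu$ there are $\theta>0$ and $C$ with the following property. If $Z_1,\dots,Z_n$ are iid with law $\nu$, $P$ is a real polynomial of degree at most one in each variable, and $w$ is one of its nonzero terms, then $\E|w(Z)/P(Z)|^\theta\le C^n$.
\end{lemma}

\begin{proof}
We may assume $\theta_0\le1$ in Definition \ref{def:regular}, and we take $\theta=\theta_0/2$. For real $b_0,b_1$ not both zero, the Cauchy--Schwarz inequality gives $\E|b_1Z/(b_0+b_1Z)|^\theta\le C$. The ratios $b_0/(b_0+b_1Z)$ and $b_1Z/(b_0+b_1Z)$ sum to one, so the first obeys the same bound with a larger $C$.

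Now write $P=P_0+P_1Z_n$. Either $w$ is a term of $P_0$, or $w=w'Z_n$ for a term $w'$ of $P_1$. Accordingly,
\[
\frac wP=\frac{w}{P_0}\cdot\frac{P_0}{P_0+P_1Z_n}\qquad\text{or}\qquad \frac wP=\frac{w'}{P_1}\cdot\frac{P_1Z_n}{P_0+P_1Z_n}.
\]
The denominators are almost surely nonzero since $\nu$ has no atoms. Integrate over $Z_n$ and use induction.
\end{proof}

\begin{definition}
A \emph{schedule} is a sequence $\gamma=(S_0,\dots,S_T)$ of $k$-element subsets of $[N]$ with $|S_t\setminus S_{t-1}|\le r$ for all $t$. It is \emph{saturated} if equality holds for all $t$. Its \emph{gain} is $\sum_{t=1}^T\sum_{i\in S_t}\hx_{t,i}$. Let $V_T$ and $V_T^*$ be the largest gains of a schedule and of a saturated schedule, and put
\[
v_k:=\inf_{T\ge1}\frac{\E V_T}{T},\qquad v_k^*:=\limsup_{T\to\infty}\frac{\E V_T^*}{T}.
\]
\end{definition}

The sequence $\E V_T$ is subadditive, so the infimum is also a limit. The next proposition removes all signs from the problem.

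\begin{proposition}\label{prop:tropical}
For $r\le k\le N-r$,
\[
v_k^*-C\log N\le\Gamma_k-k\bl\le v_k+C\log N.
\]
\end{proposition}

\begin{proof}
By the Cauchy--Binet formula and Lemma \ref{lem:minors},
\begin{equation}\label{eq:CB}
\det A^{(T)}_{S',S}=\sum_{\gamma:\,S_0=S,\ S_T=S'}\wt(\gamma),\qquad \wt(\gamma):=\prod_{t=1}^T\Big(\det M_{S_t,S_{t-1}}\prod_{i\in S_t}a_{t,i}\Big),
\end{equation}
where the sum is over schedules. There are at most $2^NN^{2rT}$ schedules in all. The quantity $\sum_t\sum_{i\in S_t}\xi_{t,i}$ differs from the gain of $\gamma$ by $\frac kN\sum_{t,j}\xi_{t,j}$, which does not depend on $\gamma$ and has mean $kT\bl$. Bounding $\|{\wedge^k}A^{(T)}\|$ by $\sum_\gamma|\wt(\gamma)|$ gives
\[
\E\log\|{\wedge^k}A^{(T)}\|\le \E V_T+kT\bl+CT\log N+N\log2,
\]
and the upper bound follows.

For the lower bound, fix a saturated schedule $\gamma$. Put $I_t=S_t\setminus S_{t-1}$, $O_t=S_{t-1}\setminus S_t$ and $\mathcal P=\{(t,i):i\in I_t\cup O_t\}$. View $P=\det A^{(T)}_{S_T,S_0}$ as a polynomial in the multipliers indexed by $\mathcal P$. It has degree at most one in each of them.

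We claim that its term containing all the variables indexed by the $I_t$, and none indexed by the $O_t$, is exactly $\wt(\gamma)$. A schedule $\gamma'$ contributing to this term in \eqref{eq:CB} has $S_0'=S_0$, $I_t\subset S'_t$ and $O_t\cap S'_t=\emptyset$. Suppose $S'_{t-1}=S_{t-1}$. At time $t$ the $r$ sites of $I_t$ must then enter and the $r$ sites of $O_t$ must leave. No further change is allowed, so $S'_t=S_t$. By induction $\gamma'=\gamma$, as claimed.

Let $\Q$ and $L$ be given by Definition \ref{def:adm}(iii). Applying Lemma \ref{lem:cancel} conditionally on the multipliers outside $\mathcal P$ gives $\E_\Q|\wt(\gamma)/P|^\theta\le C^T$. Since $|P|\le\|{\wedge^k}A^{(T)}\|$,
\[
\E\left(\frac{|\wt(\gamma)|}{\|{\wedge^k}A^{(T)}\|}\right)^{\theta/2}\le(\E_\Q L^2)^{1/2}\big(\E_\Q|\wt(\gamma)/P|^\theta\big)^{1/2}\le C^T.
\]
Summing over saturated $\gamma$ and using Jensen's inequality, we obtain
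\[
\E\max_{\gamma\text{ saturated}}\log|\wt(\gamma)|\le\E\log\|{\wedge^k}A^{(T)}\|+\frac2\theta\log\big(2^NN^{2rT}C^T\big).
\]
By Lemma \ref{lem:minors} the left side is at least $\E V_T^*+kT\bl-CT\log N$. Divide by $T$ and let $T\to\infty$.
\end{proof}

We turn to the problem posed by one site. For a continuous path $w$ on $[0,R]$, a cost $c>0$ and a drift $\delta\in\R$, let
\[
\Phi^R_{c,\delta}(w):=\sup\sum_j\big(w(t_j)-w(s_j)+\delta(t_j-s_j)-c\big),
\]
where the supremum is over finite, possibly empty, families $0\le s_1<t_1\le s_2<t_2\le\dots\le R$.

This functional is continuous in the uniform norm. Indeed, it is finite and convex in $c$, and $\|w-w'\|_\infty\le\kappa<c/2$ implies $\Phi^R_{c+2\kappa,\delta}(w)\le\Phi^R_{c,\delta}(w')\le\Phi^R_{c-2\kappa,\delta}(w)$. Also, since $y-c\le y^3/c^2$ for $y\ge0$,
\begin{equation}\label{eq:holder}
0\le\Phi^R_{c,\delta}(w)\le Rc^{-2}\,\|u\mapsto w(u)+\delta u\|_{1/3}^3,
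\end{equation}
where $\|\cdot\|_{1/3}$ is the H\"older seminorm on $[0,R]$. The first assertion of the next lemma is known \cite{LM,Mil}, and we include its short proof.

\begin{lemma}\label{lem:bm}
For a standard Brownian motion $B$,
\[
\lim_{R\to\infty}\frac1R\,\E\Phi^R_{c,\delta}(B)=\Psi(c,\delta):=\frac{\delta}{1-e^{-2c\delta}},\qquad \Psi(c,0):=\frac1{2c}.
\]
For $\rho>0$ and $0<\alpha<1$, the function $\Psi(c,\delta)+c\rho-\delta\alpha$ has a unique minimizer in $(0,\infty)\times\R$, and its minimum is $\sqrt{2\rho}\,G(\alpha)$.
\end{lemma}

\begin{proof}
Let $X(u)=B(u)+\delta u$, and let $Y=X+U^--U^+$ be its Skorokhod reflection in $[0,c]$, started at $0$. The nondecreasing processes $U^-$ and $U^+$ start at $0$ and grow only when $Y=0$ and $Y=c$, respectively. For $s<t$ we have
\[
X(t)-X(s)-c\le U^+(t)-U^+(s),
\]
so $\Phi^R_{c,\delta}(B)\le U^+(R)$.

For each passage of $Y$ from $0$ to $c$, let $s_j$ be the last visit to $0$ before it. Let $t_j$ be the last visit to $c$ before the next return to $0$, or up to time $R$ if there is no return. Equality holds above on each $[s_j,t_j]$, and $U^+$ is constant between these intervals. Hence $\Phi^R_{c,\delta}(B)=U^+(R)$.

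Take $g$ with $g'(y)=(1-e^{-2\delta y})/\delta$, interpreted as $2y$ when $\delta=0$. Then $\frac12g''+\delta g'=1$ and $g'(0)=0$. It\^o's formula gives $\E g(Y(R))-g(0)=R-g'(c)\,\E U^+(R)$, which proves the first assertion.

For the second, substitute $v=-c\delta$ to get
\[
\Psi(c,\delta)+c\rho-\delta\alpha=\frac{v\coth v-(1-2\alpha)v}{2c}+c\rho .
\]
The numerator has derivative $2(\alpha-\alpha(v))$ in $v$. It is therefore minimized only where $\alpha(v)=\alpha$, and there it equals $v^2/\sinh^2v=G(\alpha)^2$. It remains to minimize $G(\alpha)^2/(2c)+c\rho$ over $c>0$.
\end{proof}

For the lower bound we need a switching rule on a grid, with prescribed occupancy and switching rate.

\begin{lemma}\label{lem:rule}
Let $\rho>0$, $0<\alpha<1$ and $\kappa>0$. There exist $n\ge2$ and $h\in(0,\kappa)$ with $nh>1/\kappa$, and a map $\eta:\R^n\to\{0,1\}^n$ continuous outside a null set, with the following property. If $X_1,\dots,X_n$ are iid $N(0,h)$ and $\eta=\eta(X)$, then
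\[
\P(\eta_j=1)=\alpha,\qquad \P(\eta_j=1,\eta_{j-1}=0)=\rho h,\qquad \frac1{nh}\,\E\sum_{j=1}^n\eta_jX_j\ge\sqrt{2\rho}\,G(\alpha)-\kappa .
\]
Here $j$ is arbitrary and indices are taken modulo $n$.
\end{lemma}

\begin{proof}
Let $e(\eta)$ be the number of $j\in\Z/n\Z$ with $\eta_j=1$ and $\eta_{j-1}=0$. Consider the convex function
\[
F_{n,h}(c,\delta):=\frac1{nh}\,\E\max_{\eta\in\{0,1\}^n}\Big(\sum_j\eta_j(X_j+\delta h)-c\,e(\eta)\Big).
\]
Outside finitely many hyperplanes, the maximizer $\eta(X)$ is unique and locally constant, and it commutes with cyclic shifts. So $F_{n,h}$ is differentiable, and for every $j$
\begin{equation}\label{eq:derivs}
\partial_\delta F_{n,h}=\P(\eta_j=1),\qquad \partial_cF_{n,h}=-h^{-1}\,\P(\eta_j=1,\eta_{j-1}=0).
\end{equation}

Realize the $X_j$ as increments of $B$ on $[0,R]$, where $R=nh$. For $c>0$, the maximum above differs by at most $c$ from the version of $\Phi^R_{c,\delta}(B)$ with endpoints restricted to $h\Z$. As $n\to\infty$ with $R$ fixed, that version converges to $\Phi^R_{c,\delta}(B)$ and is dominated by it. By Lemma \ref{lem:bm} and a diagonal argument, there is a sequence of pairs $(n,h)$ with $h\to0$ and $nh\to\infty$ along which $F_{n,h}\to\Psi$ on a countable dense subset of $(0,\infty)\times\R$. By convexity the convergence is locally uniform.

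Far enough along this sequence, $F_{n,h}+c\rho-\delta\alpha$ therefore has a minimizer near that of $\Psi+c\rho-\delta\alpha$, and the minimum values converge to $\sqrt{2\rho}\,G(\alpha)$. Take $\eta$ to be the maximizer associated with this $(c,\delta)$. The two equalities in the lemma follow from \eqref{eq:derivs}. They imply in turn that the minimum value equals $(nh)^{-1}\E\sum_j\eta_jX_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Extend $W_i$ by linear interpolation and put $w_i(u)=W_i(Nu)/(\sigma\sqrt N)$. By stationarity, Definition \ref{def:adm}(i) and Kolmogorov's criterion, all moments of $\|w_i\|_{1/3}$ on a fixed interval are bounded uniformly in $N$. Together with (ii), this shows that $(w_1,w_2)$ converges in law, locally uniformly, to a pair of independent Brownian motions. For an interval $J$ of $|J|$ time steps, let $\osc_i(J)$ be the maximum of $|\sum_{t\in J'}\hx_{t,i}|$ over subintervals $J'\subset J$. The same criterion, applied at scale $|J|$, gives
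\begin{equation}\label{eq:osc}
\E\osc_i(J)^4\le C|J|^2 .
\end{equation}

Let $k=k(N)$ satisfy $k/N\to\alpha\in(0,1)$. We first bound $v_k$ from above, then bound $v_k^*$ from below, and finally pass to individual exponents.

\vspace{3mm}
\noindent\textbf{Part 1: The upper bound.}

Fix $c>0$, $\delta\in\R$ and a positive integer $R$, and let $T=RN$. In any schedule, the times $t\in[T]$ at which a given site is occupied split into maximal runs. There are at most $k+rT$ runs over all sites, and their total length is $kT$. Hence
\[
\frac{V_T}{\sigma\sqrt N}\le\sum_{i=1}^N\Phi^R_{c,\delta}(w_i)+c(k+rT)-\delta\frac{kT}{N}.
\]
By continuity and \eqref{eq:holder}, $\E\Phi^R_{c,\delta}(w_1)\to\E\Phi^R_{c,\delta}(B)$. Taking expectations and dividing by $T$, we find
\[
\limsup_{N\to\infty}\frac{v_k}{\sigma\sqrt N}\le\frac1R\,\E\Phi^R_{c,\delta}(B)+\frac cR+cr-\delta\alpha .
\]
Let $R\to\infty$ and optimize over $(c,\delta)$. By Lemma \ref{lem:bm},
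\begin{equation}\label{eq:upper}
\limsup_{N\to\infty}\frac{v_k}{\sigma\sqrt N}\le\sqrt{2r}\,G(\alpha).
\end{equation}

\vspace{3mm}
\noindent\textbf{Part 2: The lower bound.}

Fix $\rho\in(0,r)$ and $\kappa\in(0,1)$, take $n,h,\eta$ from Lemma \ref{lem:rule}, and put $\ell=\lfloor hN\rfloor$. Divide time into periods of $N+n\ell$ steps. Each period consists of a \emph{gap} of $N$ steps followed by intervals $J_1,\dots,J_n$ of $\ell$ steps each. In a given period, set
\[
X_{j,i}:=\frac1{\sigma\sqrt N}\sum_{t\in J_j}\hx_{t,i},\qquad \mathcal A_j:=\{i:\eta_j(X_{1,i},\dots,X_{n,i})=1\}.
\]
The vectors $X_{\cdot,i}$ are exchangeable with bounded moments, and any two of them converge in law to independent copies of the vector $X$ in Lemma \ref{lem:rule}. Computing second moments gives the $L^2$ limits
\begin{equation}\label{eq:lln}
\frac{|\mathcal A_j|}N\to\alpha,\qquad \frac{|\mathcal A_j\setminus \mathcal A_{j-1}|}N\to\rho h,\qquad \frac1N\sum_{j=1}^n\sum_{i\in \mathcal A_j}X_{j,i}\to\E\sum_{j=1}^n\eta_jX_j .
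\end{equation}

Reserve the sites $1,\dots,2r$ and group them into $r$ pairs. Choose a set $\mathcal B_j$ of exactly $k-r$ unreserved sites by making as few changes to $\mathcal A_j$ as possible. Since $\rho<r$, \eqref{eq:lln} shows that with probability tending to one,
\begin{equation}\label{eq:feasible}
|\mathcal B_j\setminus \mathcal B_{j-1}|\le r\ell\qquad\text{for }2\le j\le n.
\end{equation}
When this fails, redefine all the $\mathcal B_j$ to equal $\mathcal B_1$. Then \eqref{eq:feasible} always holds, and $\E|\mathcal A_j\triangle \mathcal B_j|=o(N)$.

We now build a schedule, keeping one site of each reserved pair occupied at all times. During the gap, move the other $k-r$ particles from their previous positions to $\mathcal B_1$, and keep them there during $J_1$. During $J_j$ with $j\ge2$, move them from $\mathcal B_{j-1}$ to $\mathcal B_j$, at most $r$ per step. This is possible by \eqref{eq:feasible}. Each unreserved site changes status at most once in each gap or interval. Whenever a step uses only $r'<r$ moves, we also move the particles in $r-r'$ of the reserved pairs. The resulting schedule is saturated.

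We estimate its expected gain in one period. The reserved sites contribute at least $-C(N+n\ell)$. By \eqref{eq:osc}, the other sites contribute at least $-CN^{3/2}$ during the gap. During $J_j$, their contribution differs from $\sigma\sqrt N\sum_{i\in \mathcal A_j}X_{j,i}$ by at most $2\sum_{i\in \mathcal E_j}\osc_i(J_j)$, where
\[
\mathcal E_j:=(\mathcal B_{j-1}\triangle \mathcal B_j)\cup(\mathcal A_j\triangle \mathcal B_j),\qquad \mathcal B_0:=\mathcal B_1 .
\]
For large $N$ we have $\E|\mathcal E_j|\le3rhN$. By H\"older's inequality and \eqref{eq:osc},
\[
\E\sum_{i\in \mathcal E_j}\osc_i(J_j)\le(\E|\mathcal E_j|)^{3/4}\big(CN\ell^2\big)^{1/4}\le Ch^{5/4}N^{3/2},
\]
where $C$ does not depend on $n$ or $h$. By stationarity these estimates hold in every period. Combining them with \eqref{eq:lln} and Lemma \ref{lem:rule},
\[
\liminf_{N\to\infty}\frac{v_k^*}{\sigma\sqrt N}\ge\frac{nh\big(\sqrt{2\rho}\,G(\alpha)-\kappa-Ch^{1/4}\big)-C}{1+nh}.
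\]
Recall that $h<\kappa$ and $nh>1/\kappa$. Letting $\kappa\to0$ and then $\rho\uparrow r$ gives
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}\frac{v_k^*}{\sigma\sqrt N}\ge\sqrt{2r}\,G(\alpha).
\end{equation}

\vspace{3mm}
\noindent\textbf{Part 3: From sums to single exponents.}

Let $G_N$ be the piecewise linear function on $[0,1]$ with
\[
G_N(k/N)=\frac{\Gamma_k-k\bl}{\sigma\sqrt{2rN}}.
\]
It is concave, because the exponents are ordered. By Proposition \ref{prop:tropical}, \eqref{eq:upper} and \eqref{eq:lower}, it converges to $G$ locally uniformly on $(0,1)$. Also $G_N(0)=0$, and $G_N(1)\to0$ because $\Gamma_N-N\bl=\log|\det M|=O(\log N)$.

On $[0,b]$ with $b<1/2$, concavity gives
\[
\min(0,G_N(b))\le G_N\le G_N(b)+|G_N(b)-G_N(2b)|,
\]
and a similar bound holds near $1$. Since $G$ vanishes continuously at both ends, the convergence is uniform on $[0,1]$. This is \eqref{eq:sums}.

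Finally, when concave functions converge to a $C^1$ limit, their slopes converge locally uniformly. The slope of $G_N$ on $[\frac{k-1}N,\frac kN]$ is $(\lambda_k-\bl)\sqrt{N/(2r)}/\sigma$, and $G'=z$. This gives \eqref{eq:single}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maps}]
Given $x_t$, the coordinates of $x_{t+1}$ are independent Gaussians with variance $s^2$ and means in $[-K,K]$. The pointwise minimum of all such Gaussian densities has mass $q$, and we write it as $q$ times the density of a probability measure $\nu_0$. So each step can be performed by tossing an independent coin at each site. With probability $q$ the site \emph{regenerates} and draws its new value from $\nu_0$; otherwise it draws from the residual law. The same applies to the driven unit \eqref{eq:driven}.

In particular, the chain satisfies Doeblin's condition. Its stationary law is thus unique, hence exchangeable, and the stationary chain is ergodic. By regularity and the Cauchy--Schwarz inequality,
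\begin{equation}\label{eq:ximom}
\sup_{|b|\le K}\E|\xi(b+s\zeta)|^p<\infty\qquad\text{for all }p.
\end{equation}
Thus $b\mapsto\E\xi(b+s\zeta)$ is smooth on $[-K,K]$. Parts 1--3 below verify Definition \ref{def:adm}, and Part 4 proves (b).

\vspace{3mm}
\noindent\textbf{Part 1: Resampling.}

Let $\mathcal P$ have at most two points at each time. Define $\Q$ by starting from the stationary $x_0$ and making two changes to \eqref{eq:gcm}. If $(t,i)\in\mathcal P$, set $x_{t,i}=s\zeta_{t,i}$, and use $0$ in place of $f(x_{t,i})$ when computing the next step. Under $\Q$, the multipliers indexed by $\mathcal P$ are iid copies of $(1-\e)f'(s\zeta)$ and are independent of the others.

Let $\Delta_t\in\R^N$ be the difference between the conditional means of $x_t$ under the two laws. At most four of its coordinates are $O(1)$ and the rest are $O(1/N)$, so $\|\Delta_t\|^2\le C$. The likelihood ratio of the trajectories is
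\[
\prod_{t=1}^T\exp\big(\langle\Delta_t,\zeta_t\rangle/s-\|\Delta_t\|^2/(2s^2)\big),
\]
whose second moment under $\Q$ is at most $e^{CT/s^2}$. Passing from trajectories to multipliers can only decrease this moment. This proves (iii).

\vspace{3mm}
\noindent\textbf{Part 2: A martingale decomposition.}

We use Gordin's method \cite{Gor}. Let $\mathsf P$ be the transition operator of the chain, and let $\hx_i(x)=\frac1N\sum_j(\xi(x_i)-\xi(x_j))$. Once sites $i$ and $j$ have regenerated at the same step, their values are exchangeable at all later times. By \eqref{eq:ximom} it follows that
\begin{equation}\label{eq:decay}
\|\mathsf P^n\hx_i\|_\infty\le C(1-q^2)^{n-1},\qquad n\ge1 .
\end{equation}
Thus $g_i:=\sum_{n\ge1}\mathsf P^n\hx_i$ is bounded uniformly in $N$. The variables
\[
d_{t,i}:=\hx_i(x_t)+g_i(x_t)-g_i(x_{t-1})
\]
are stationary martingale differences, with all moments bounded uniformly in $N$. Moreover $W_i(n)=\sum_{t=1}^nd_{t,i}+O(1)$, so Burkholder's inequality gives (i).

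\vspace{3mm}
\noindent\textbf{Part 3: The invariance principle.}

Let $\mu_0\sim\Pi$ and $\mu_t=\T^t\mu_0$. Given $\mu_0$, let $y_{t,1}$ and $y_{t,2}$ be independent units driven by $\mu_0$, each started with law $\mu_0$. Define
\[
U(\mu,y):=\sum_{n\ge1}\Big(\E[\xi(y_n)\mid y_0=y]-(\T^n\mu)(\xi)\Big),
\]
where $y_n$ is driven by $\mu$. By regeneration the series converges geometrically, so $U$ is bounded. It also satisfies $\int U(\mu,y)\,\mu(dy)=0$.

Consider initial configurations $x$ whose empirical measures tend to $\mu$, and with $x_i\to y$. The map $\T$ is weakly continuous. By the law of large numbers and induction on $n$, we have $\mu_n^N\to\T^n\mu$ in probability and $x_{n,i}\to y_n$ in law. Since $b\mapsto\E\xi(b+s\zeta)$ is continuous, each $\mathsf P^n\hx_i(x)$ converges to the $n$th term of $U(\mu,y)$. By \eqref{eq:decay}, $g_i(x)\to U(\mu,y)$.

Under the stationary law, exchangeability shows that $(\mu_0^N,x_{0,1},x_{0,2})$ converges in law to $(\mu_0,y_{0,1},y_{0,2})$. The function $\xi$ is continuous outside a null set, and $\mu_t^N(\xi)-(\T\mu^N_{t-1})(\xi)\to0$ in $L^2$. Therefore the finite-dimensional distributions of $(d_{t,1},d_{t,2})_{t\ge1}$ converge, together with their moments, to those of
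\[
d^\infty_{t,i}:=\xi(y_{t,i})-\mu_t(\xi)+U(\mu_t,y_{t,i})-U(\mu_{t-1},y_{t-1,i}).
\]
Given $\mu_0$, these are two independent sequences of centered martingale differences. Hence $\E d^\infty_{t,i}d^\infty_{t,j}=\sigma^2\delta_{ij}$ for some $\sigma\ge0$. Summing $d^\infty_{t,1}$ over $t$ shows that $\sigma^2$ is the limit in \eqref{eq:sigma}.

To see that $\sigma>0$, condition on the coins of a driven unit. If it regenerates at both times $t$ and $t+1$, then $y_t$ is a draw from $\nu_0$ on which nothing else depends. It follows that $\sigma^2\ge q^2\Var_{\nu_0}(\xi)$, which is positive because $f'(s\zeta)$ has no atoms.

Fix $i,j\in\{1,2\}$ and let $Y_t=d^\infty_{t,i}d^\infty_{t,j}$. Given $\mu_0$, the covariances of the $Y_t$ decay geometrically, again by regeneration. Their conditional means are the values of one bounded function along the orbit of $\mu_0$. As $\Pi$ is ergodic, Birkhoff's theorem gives $n^{-1}\sum_{t\le n}Y_t\to\sigma^2\delta_{ij}$ in $L^1$.

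Now split $[1,Nu]$ into blocks of $n$ steps. By stationarity and the convergence just established,
\[
\limsup_{N\to\infty}\E\Big|\frac1{Nu}\sum_{t\le Nu}d_{t,i}d_{t,j}-\sigma^2\delta_{ij}\Big|\le\E\Big|\frac1n\sum_{t\le n}Y_t-\sigma^2\delta_{ij}\Big|
\]
for every $n$. So the left side vanishes. The fourth moment bound also gives $\E\max_{t\le Nu}|d_{t,i}|=o(\sqrt N)$. These are the two hypotheses of the martingale central limit theorem \cite[Theorem 7.1.4]{EK}: convergence of the quadratic covariations, and vanishing of the expected largest jump. This proves (ii), and with it (a).

\vspace{3mm}
\noindent\textbf{Part 4: Weak coupling.}

For $|m|\le\|f\|_\infty$, put $\mathsf K_m\psi(x)=\E\psi\big((1-\e)f(x)+\e m+s\zeta\big)$. If $|\psi|\le1$, then $\mathsf K_m\psi$ is a constant plus a function bounded by $1-q$. Also $|\partial_m\mathsf K_m\psi|\le|\e|/s$ and $|\partial_m^2\mathsf K_m\psi|\le C$. With $m=\mu(f)$ and $m'=\mu'(f)$,
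\begin{equation}\label{eq:Tdiff}
\T\mu(\psi)-\T\mu'(\psi)=(\mu-\mu')(\mathsf K_{m'}\psi)+\mu(\mathsf K_m\psi-\mathsf K_{m'}\psi).
\end{equation}
So $\T$ contracts total variation by the factor $\beta:=1-q+|\e|\,\|f\|_\infty/s<1$, and it has a unique fixed point $\mu_*$. Put $m_*=\mu_*(f)$ and
\[
E_2:=\sup_{|\psi|\le1}\|\mu_0^N(\psi)-\mu_*(\psi)\|_{L^2},\qquad E_1:=\sup_{|\psi|\le1}|\E\mu_0^N(\psi)-\mu_*(\psi)|.
\]

Given $x_0$, the variable $\mu_1^N(\psi)$ has mean $\T\mu_0^N(\psi)$ and variance at most $1/N$. By stationarity and \eqref{eq:Tdiff} with $\mu=\mu_0^N$ and $\mu'=\mu_*$, we get $E_2\le N^{-1/2}+\beta E_2$. Hence $E_2=O(N^{-1/2})$, and $\mu_0^N\to\mu_*$ in probability.

Next, Taylor's formula shows that the last term of \eqref{eq:Tdiff} has expectation
\[
\big(\E\mu_0^N(f)-m_*\big)\,\mu_*(\partial_m\mathsf K_{m_*}\psi)+O(E_2^2).
\]
Thus $E_1\le\beta E_1+CE_2^2$, so $E_1=O(1/N)$. By \eqref{eq:ximom}, the function $\mathsf K_m\xi$ and its first two derivatives in $m$ are bounded. The same expansion with $\psi=\xi$ therefore gives $|\bl-\lambda_*|\le C(E_1+E_2^2)=O(1/N)$, which completes the proof.
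\end{proof}

\end{document}
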